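# On the effective laws of elastic composites with bounded wave speed: causality versus local energy balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Willis effective law of a periodic elastic composite is passive and reciprocal. If no constituent carries waves faster than $c$, the law also propagates no signal faster than $c$. In this study we determine which frequency- and wavenumber-dependent laws are limits of three-dimensional composites whose wave speeds stay bounded. They are exactly the reciprocal laws that admit a *local energy balance*, with a positive energy density that bounds the flux. The best such bound fixes the required wave speed to within a factor of three. For laws that involve one component of the wave vector, the criterion reduces to passivity and finite signal speed, and no speed is lost. With two or three components it is strictly stronger. In particular, a homogeneous strongly elliptic solid can be imitated by composites of bounded wave speed if and only if its energy is polyconvex. We also give a passive scalar wave equation of order four, with finite signal speed, that no such family of composites can approach.

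## 1. Introduction

Periodic composites can display anisotropic inertia, negative moduli and strong spatial dispersion, and many proposals for controlling elastic waves call for such properties [14]. Their macroscopic behavior is described by the effective relations of Willis [23], and in particular by an effective impedance that depends on frequency and wave vector [12, 17]. For design purposes one would like to know which impedances can be produced.

In statics, Camar-Eddine and Seppecher [2] showed that every objective, non-negative, lower semicontinuous quadratic energy is a limit of ordinary elastic energies. The dynamic counterpart of this question was raised in [13, 15]. For networks of springs and masses it was answered at one frequency in [15] and at all frequencies in [8]. Those networks use massless springs, which transmit signals instantaneously. They therefore leave open what can be made from materials whose wave speeds are bounded.

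Necessary conditions for that problem are classical. Finite signal speed and passivity make the admittance holomorphic, with non-negative real part, in the tube over a light cone [21]. This is the origin of Leontovich's extension of the Kramers–Kronig relations [11] and of recent bounds on material response [4]; related bounds on the energy velocity are given in [22]. When spatial structure is ignored, every passive law comes from a conservative system with hidden variables [6]. To our knowledge, it has not been decided whether the light-cone conditions are likewise sufficient.

We show that they are not, and we identify the condition that is. It is a decomposition of the kind introduced by Agler [1] for functions on the polydisc. Such decompositions can fail in three variables [20], even up to a constant [24]. These results concern a fixed domain, whereas here the designer may shrink the domain by choosing faster materials. Our obstruction survives every such choice, because it requires certain polynomials to be sums of squares. Sums of squares play related roles for the storage functions of distributed systems [18] and for determinantal representations of hyperbolic polynomials [16]. Sufficiency is proved by building an explicit composite from rods, wedges and soft joints.

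## 2. Preliminaries

Consider a periodic medium in $\mathbb R^3$ with density $\rho(x)$ and elasticity tensor $C(x)$. Both are real, measurable, bounded and uniformly positive, with $C$ acting symmetrically on symmetric matrices. Let $\odot$ denote the symmetrized tensor product. The medium has *wave speed at most $c$* if
$$
C(x)(v\odot\nu):(v\odot\nu)\le c^2\rho(x)|v|^2\qquad\text{for all } v,\nu\in\mathbb R^3,\ |\nu|=1. \tag{1}
$$
No bound is placed on the contrast in density.

### 2.1 Effective admittance

Apply the body force $fe^{st+\xi\cdot x}$, where $f\in\mathbb C^3$ is constant. Here $s=-i\omega$, and throughout the paper $\xi=ik$, with $k$ the possibly complex wave vector. The displacement is $u(x)e^{st+\xi\cdot x}$, where $u$ is periodic and
$$
s^2\rho u-(\nabla+\xi)\cdot\sigma=f,\qquad \sigma=C\varepsilon,\qquad \varepsilon=\nabla^{s}u+\xi\odot u, \tag{2}
$$
with $\nabla^s$ the symmetric gradient. Section 3 shows that (2) is uniquely solvable when $z=(s,\xi)$ lies in
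$$
T_c=\{z\in\mathbb C^4:\ \operatorname{Re}s>c\,|\operatorname{Re}\xi|\}.
$$
Writing $\langle\cdot\rangle$ for the cell average, define the *effective admittance* by $Y(z)f=s\langle u\rangle$. The Willis effective impedance is then $sY^{-1}$, cf. [12, 17]. For $s>0$ and real $k$,
$$
s^{-1}f^*Yf=\sup_u\big\{2\operatorname{Re}f^*\langle u\rangle-Q(u)\big\},\qquad Q(u)=\langle C\varepsilon:\bar\varepsilon+s^2\rho|u|^2\rangle. \tag{3}
$$

### 2.2 Three classes of laws

A *law* is a holomorphic function $Y:T_c\to\mathbb C^{3\times3}$ that is real at real points and reciprocal, meaning $Y(s,-\xi)=Y(s,\xi)^{\mathsf T}$. We identify it with its restrictions to the smaller tubes $T_{c'}$, $c'>c$.

A *kernel* is a matrix function $K(z,z')$ that is holomorphic in $z$ and antiholomorphic in $z'$. It is *positive* if $\sum_{i,l}f_l^*K(z_i,z_l)f_i\ge0$ for all finite families of points and vectors. We consider three classes of laws on $T_c$.

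- $\mathcal W_c$, the *attainable* laws, are the locally uniform limits of admittances of periodic media that satisfy (1).
- $\mathcal P_c$, the *causal passive* laws, are those with $Y+Y^*\ge0$ on $T_c$.
- $\mathcal E_c$, the laws with a *local energy balance*, are those for which there are kernels $E$ and $S=(S_1,S_2,S_3)$ such that
$$
Y(z)+Y(z')^*=(s+\bar s')E(z,z')+(\xi+\bar\xi')\cdot S(z,z'), \tag{4}
$$
$$
cE+\nu\cdot S\ \text{ is positive for every unit vector }\nu\in\mathbb R^3. \tag{5}
$$

For superpositions of exponential sources, (4) equates the supplied power with the rate of change of an energy density plus the divergence of a flux. Condition (5) says that this energy moves no faster than $c$. Setting $z'=z$ gives
$$
0\le 2\big(\operatorname{Re}s-c|\operatorname{Re}\xi|\big)E(z,z)\le Y(z)+Y(z)^*, \tag{6}
$$
so $\mathcal E_c\subset\mathcal P_c$.

We shall repeatedly use the following lemma, whose proof is in the Appendix.

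**Lemma 1.** *Suppose that a sequence in $\mathcal P_c$ converges pointwise on $\{s>0,\ k\in\mathbb R^3\}$, or on a dense subset of $T_c\cap\mathbb R^4$. Then it converges locally uniformly on $T_c$.*

### 2.3 The main results

**Theorem 1.** *For every $c>0$,*
$$
\mathcal W_c\subset\mathcal E_c\subset\mathcal W_{3c}.
$$
*In the second inclusion the periods of the composites can be taken to tend to zero. Consequently, a law is attainable at some finite speed if and only if it has a local energy balance at some finite speed.*

**Theorem 2.**

*(i) If $Y\in\mathcal P_c$ depends only on $s$ and $k_1$, then $Y\in\mathcal W_c$.*

*(ii) Let $\Lambda(k)$ be a $3\times3$ matrix polynomial of degree at most two. Assume that it is Hermitian and non-negative for real $k$, and that $\Lambda(-k)=\Lambda(k)^{\mathsf T}$. Then $Y=s(s^2+\Lambda)^{-1}$ lies in $\mathcal P_c$ for some $c$. It is attainable at some finite speed if and only if there is a rectangular matrix polynomial $D$ with $\Lambda(k)=D(k)^*D(k)$ for real $k$.*

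*(iii) For every $c>0$ there are laws in $\mathcal P_c$ that lie in no $\mathcal W_{c'}$. One such law depends only on $s,k_1,k_2$. Another is a scalar multiple of the identity.*

**Remark 1.** If the spatial spectrum of a body force lies in the first Brillouin zone, then the Fourier transform of the velocity in that zone is $Y\hat f$. As the period tends to zero, convergence of admittances therefore describes the macroscopic limit of the actual motion.

## 3. Local energy balance

### 3.1 Necessity

Let $u,u'$ solve (2) with data $(z,f)$ and $(z',f')$, and put $v=su$, $v'=s'u'$. Test the equation for $u$ with $\bar v'$, and use $\nabla^sv'=s'\varepsilon'-\xi'\odot v'$. This gives
$$
\langle\bar v'\rangle\cdot f=s\langle\rho v\cdot\bar v'\rangle+\bar s'\langle\sigma:\bar\varepsilon'\rangle-(\xi+\bar\xi')\cdot\langle\sigma\bar v'\rangle .
$$
Exchanging the two solutions, conjugating and adding, we obtain (4) with
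$$
f'^*Ef=\langle\rho v\cdot\bar v'+\sigma:\bar\varepsilon'\rangle,\qquad f'^*Sf=-\langle\sigma\bar v'+\bar\sigma'v\rangle . \tag{7}
$$
For arbitrary fields $v$, $\varepsilon$ and $\sigma=C\varepsilon$, the Cauchy–Schwarz inequality and (1) give
$$
2|\nu\cdot\sigma\bar v|\le2c\,(\sigma:\bar\varepsilon)^{1/2}(\rho|v|^2)^{1/2}\le c\,(\rho|v|^2+\sigma:\bar\varepsilon).
$$
Applied to finite sums of the cell fields, this is (5).

The same computation with $z'=z\in T_c$ and $f'=f=0$ shows that the homogeneous problem has only the zero solution. By Korn's inequality, (2) is a compact perturbation of a coercive problem. It is therefore uniquely solvable, and its solution is holomorphic in $z$. The admittance is real at real points. Reciprocity follows on testing (2), without conjugation, with the solution at $(s,-\xi)$. Thus the admittance of each medium lies in $\mathcal E_c$.

Now let $Y_m\in\mathcal E_c$ converge locally uniformly. By (5), (6) and the Cauchy–Schwarz inequality, the positive kernels $E_m$ and $cE_m+S_{m,j}$ are locally bounded. Montel's theorem gives a convergent subsequence, and (4)–(5) pass to the limit. Hence $\mathcal E_c$ is closed and $\mathcal W_c\subset\mathcal E_c$.

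### 3.2 Finite-dimensional models

Let $A_1,A_2,A_3$ be Hermitian matrices with $\|\nu\cdot A\|\le c$ for unit $\nu$. Let $B$ be skew-Hermitian, and let $J$ have three columns. Put
$$
\Psi(z)=(s+\xi\cdot A+B)^{-1}J,\qquad Y=J^*\Psi. \tag{8}
$$
Substituting $J=(s+\xi\cdot A+B)\Psi$ at $z$ and at $z'$ shows that (4)–(5) hold with $E=\Psi(z')^*\Psi(z)$ and $S_j=\Psi(z')^*A_j\Psi(z)$.

We need a converse in which each component travels along one coordinate axis. For $b>0$ and $j=1,2,3$, set $\ell_{\pm j}(z)=s\pm b\xi_j$, and consider decompositions
$$
Y(z)+Y(z')^*=\sum_{\alpha=\pm1,\pm2,\pm3}\big(\ell_\alpha(z)+\overline{\ell_\alpha(z')}\big)K_\alpha(z,z') \tag{9}
$$
with positive kernels $K_\alpha$ on $T_b$. Every $Y\in\mathcal E_c$ has such a decomposition, with
$$
b=3c,\qquad K_{\pm j}=\tfrac16\,(E\pm S_j/c). \tag{10}
$$
This is the standard dilation of three Hermitian forms to commuting ones, cf. [5]. The next proof is a real, finite-dimensional version of Agler's realization argument [1].

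**Proposition 1.** *A law satisfying (9) is a locally uniform limit on $T_b$ of laws*
$$
Y_N=sJ^{\mathsf T}\big(s^2-X(\xi)^2\big)^{-1}J,\qquad X(\xi)=B+b\operatorname{diag}\big(\pm\xi_{j(a)}\big)_{a=1}^N, \tag{11}
$$
*where $J$ is real, $B$ is real and skew-symmetric, and $j(a)\in\{1,2,3\}$.*

*Proof.* Choose a countable dense subset of $T_b\cap\mathbb R^4$ that is invariant under $\xi\mapsto-\xi$ and on which $\ell_1$ is injective. This can be done one pair of points at a time, avoiding finitely many hyperplanes at each step. Let $\Sigma$ be a finite invariant subset and let $\eta>0$.

The law $Y^\eta=Y+\eta I$ satisfies (9) once $2\eta I/(\ell_1(z)+\overline{\ell_1(z')})$ is added to $K_1$. Let $\mathsf K_\alpha$ be the real symmetric block matrix, indexed by $\Sigma$, whose $(z',z)$ block is the entrywise real part of the resulting $K_\alpha(z,z')$. Then $\mathsf K_\alpha\ge0$. Moreover $\mathsf K_1>0$, because a Cauchy matrix with distinct positive nodes is positive definite.

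Let $\mathsf L_\alpha=\operatorname{diag}(\ell_\alpha(z)I)_{z\in\Sigma}$. Form the block rows $\mathsf Y=(Y^\eta(z))_{z\in\Sigma}$ and $\mathsf I=(I,\dots,I)$, and the block columns
$$
\mathsf H=(\mathsf K_\alpha^{1/2})_\alpha,\qquad \mathsf H'=(\mathsf K_\alpha^{1/2}\mathsf L_\alpha)_\alpha .
$$
Equation (9) becomes
$$
\mathsf I^{\mathsf T}\mathsf Y+\mathsf Y^{\mathsf T}\mathsf I=\mathsf H^{\mathsf T}\mathsf H'+\mathsf H'^{\mathsf T}\mathsf H .
$$
Since $\mathsf K_1>0$, the matrix $\mathsf H$ has a left inverse $\mathsf G$. Put $J^{\mathsf T}=\mathsf Y\mathsf G$ and $\mathsf R=J\mathsf I-\mathsf H'$. The last identity says that $\mathsf R^{\mathsf T}\mathsf H$ is skew-symmetric. Hence
$$
B=\mathsf R\mathsf G-\mathsf G^{\mathsf T}\mathsf R^{\mathsf T}+\mathsf G^{\mathsf T}\mathsf R^{\mathsf T}\mathsf H\mathsf G
$$
is skew-symmetric, and $B\mathsf H=\mathsf R$.

The block column of this equation at $z$ reads $(s+X(\xi))\mathsf H_z=J$, with $X$ as in (11). Since $J^{\mathsf T}\mathsf H_z=Y^\eta(z)$, we find $Y^\eta=J^{\mathsf T}(s+X)^{-1}J$ on $\Sigma$. Reciprocity and $X(-\xi)^{\mathsf T}=-X(\xi)$ also give $Y^\eta=J^{\mathsf T}(s-X)^{-1}J$ on $\Sigma$. The mean of these two expressions is (11), and it belongs to $\mathcal P_b$ by (8) and (6). Now let $\Sigma$ exhaust the dense set, let $\eta\to0$, and apply Lemma 1. $\square$

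For $s>0$ and real $k$, the matrix $X$ is skew-Hermitian. Thus (11) is equivalent to
$$
s^{-1}f^*Y_Nf=\sup_{q\in\mathbb C^N}\Big\{2\operatorname{Re}f^*J^{\mathsf T}q-s^2|q|^2-b^2\sum_{a=1}^N|ik_{j(a)}q_a+p_a(q)|^2\Big\}, \tag{12}
$$
where $p_a(q)=\pm(Bq)_a/b$. This describes $N$ rods of wave speed $b$, with axial displacements $q_a$, each subject to an extra strain $p_a(q)$.

## 4. Realization by elastic composites

In this section we prove that every law (11) lies in $\mathcal W_b$.

### 4.1 Jointed media

Rescale a cubic cell of side $h$ to the unit torus $\Omega$, and divide it into $n^3$ equal cubes. Give each cube a constant density $\rho>0$ and the isotropic stiffness $C\varepsilon=b^2\rho\,\varepsilon$, which satisfies (1) with speed $b$. Join adjacent cubes across each face $F$ by a spring with a real positive definite matrix $M_F$.

The displacement is now $H^1$ on each cube separately. Its jump $[u]$ across a face is taken in the direction of the increasing coordinate. The energy is
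$$
Q_h(u)=\int_\Omega\rho\Big(b^2|h^{-1}\nabla^su+ik\odot u|^2+s^2|u|^2\Big)+h^{-2}\sum_F\int_FM_F[u]\cdot\overline{[u]}, \tag{13}
$$
where gradients are taken inside the cubes. Such springs are limits of thin soft layers, cf. [7]. The version we need is proved in the Appendix.

**Lemma 2.** *The function defined by (3) with $Q=Q_h$ extends to a law in $\mathcal W_b$. It is a limit of admittances of media of period $h$.*

### 4.2 The microstructure

We first encode linear maps by constraints. Consider finitely many *colors* $g$, each carrying a vector $w_g\in\mathbb C^3$. A *link* is an equation $\tau\cdot(w_g-w_{g'})=0$ with $\tau\in\mathbb R^3$. The following lemma is also proved in the Appendix.

**Lemma 3.** *Given finitely many real linear maps $\mathbb C^N\to\mathbb C^3$, there is a finite system of colors and links whose solutions are exactly*
$$
w_g=w_0+V_gq,\qquad w_0\in\mathbb C^3,\ q\in\mathbb C^N. \tag{14}
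$$
*Here $V_0=0$, and the given maps occur as $V_g$ for distinct colors $g\neq0$.*

For each $a$, write $j=j(a)$ and choose an index $j'\ne j$. We apply Lemma 3 to obtain colors $a$, $a'$ and $*$ with
$$
V_aq=q_ae_j,\qquad V_{a'}q=q_ae_j+p_a(q)e_{j'},\qquad V_*q=J^{\mathsf T}q. \tag{15}
$$
The colors and links are fixed from now on. For arbitrarily large $n$, the cubes can be colored so that:

(a) each color is connected through faces, and contains a closed row of cubes parallel to $e_1$ and one parallel to $e_2$;

(b) any two colors share a face;

(c) there are disjoint closed rows $R_a$ parallel to $e_{j(a)}$, called *rods*, whose cubes have color $a$ except for one cube of color $a'$, called the *wedge*;

(d) the colors other than $*$ have total volume $O(n^{-2})$.

To see this, choose disjoint connected graphs in $\Omega$, one for each color other than $*$. Give them rational vertices and edges parallel to the axes, and let each contain the two closed lines needed for (a). In the graph of color $a$, include a further closed line as the axis of $R_a$. Join every two graphs by a polygonal arc of the same kind. Join the graph of $a'$ by one more arc to a point of the axis of $R_a$ at which nothing else is attached. In three dimensions these arcs can avoid one another and, apart from their end points, the graphs.

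Let $n$ be a large multiple of all the denominators, and center the cubes on $n^{-1}\mathbb Z^3$. Cubes centered on a graph take its color, and cubes along an arc take the color of one of its ends. The additional arcs, including their end cubes on the rods, take the color $a'$. All remaining cubes take the color $*$.

We set
$$
\rho=n^2\ \text{ on the rods},\qquad \rho=n^3\ \text{ on color }0,\qquad \rho=n^{-1}\ \text{ elsewhere},
$$
and
$$
M_F=n^4\,\theta_F\otimes\theta_F+hL_F+h^3I. \tag{16}
$$
The vector $\theta_F$ vanishes except on the $n$ cross-sectional faces of each rod. There $\theta_F=e_j$, with one exception. On the face $F_a$ that has the wedge on its positive side,
$$
\theta_{F_a}=e_j+he_{j'} .
$$
The matrix $L_F$ is $I$ between cubes of the same color. For each pair of distinct colors we select one common face, and there $L_F$ is the sum of $\tau\otimes\tau$ over the links between them. On all other faces $L_F=0$.

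The tilt at $F_a$ converts a sideways motion $p_a$ of the wedge into an axial misfit $hp_a$ per period. This supplies the extra strain in (12).

### 4.3 The limit of small period

Fix $n$, $s>0$, $k\in\mathbb R^3$ and $f$. Let $w$ denote the field that equals (14) on each color, and put $\kappa_n=(b^{-2}+n^{-1})^{-1}$.

**Proposition 2.** *As $h\to0$, the supremum in (3) with $Q=Q_h$ tends to*
$$
\sup_{w_0,q}\Big\{2\operatorname{Re}f^*\langle w\rangle-s^2\int_\Omega\rho|w|^2-\kappa_n\sum_a|\Gamma_a|^2\Big\},\qquad \Gamma_a=ik_j(w_0\cdot e_j+q_a)+p_a(q). \tag{17}
$$

*Proof.* The maximizers $u_h$ have bounded energy. By Korn's inequality on each cube, a subsequence converges in $L^2$, together with its traces, to a field $w$ that is a rigid motion on each cube.

The term $hL_F$ in (16) forces $L_F[w]=0$. Hence, on each color, $w$ is continuous across faces and has one constant skew-symmetric gradient. By (a) and periodicity, this gradient annihilates $e_1$ and $e_2$, so it vanishes. Thus $w$ is constant on each color and satisfies the links. It therefore has the form (14).

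For any field $u$, define on the rod $R_a$ and on its cross-sectional faces
$$
\gamma_0=n^2\int_{R_a}(h^{-1}\partial_ju_j+ik_ju_j),\qquad \gamma_F=n^2h^{-1}\int_F\theta_F\cdot[u].
$$
Periodicity gives $\int_{R_a}\partial_ju_j+\sum_F\int_F[u_j]=0$, so
$$
\gamma_0+\sum_F\gamma_F=ik_j\,n^2\int_{R_a}u_j+n^2\int_{F_a}[u_{j'}]. \tag{18}
$$
By the Cauchy–Schwarz inequality, the elastic energy of the rod and its joints is at least
$$
b^2|\gamma_0|^2+n^2\sum_F|\gamma_F|^2\ \ge\ \kappa_n\Big|\gamma_0+\sum_F\gamma_F\Big|^2 .
$$
For $u=u_h$, the right side of (18) tends to $\Gamma_a$. The upper limit of the suprema is therefore at most (17).

Conversely, fix $w_0$ and $q$, and take $u=w+h\chi$, where $\chi$ is affine on each cube and independent of $h$. Off the rods, choose $\nabla^s\chi=-ik\odot w$.

On $R_a$, let $\chi_j$ depend only on the axial coordinate. Give it the slope $\kappa_n\Gamma_a/b^2-ik_jw_j$ and the jump $\kappa_n\Gamma_a/n^2$ at each cross-section, with an additional jump $-p_a(q)$ at $F_a$. These increments sum to zero, so $\chi_j$ is periodic. Choose the other two components of $\chi$, cube by cube, to cancel all remaining entries of the strain.

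By (15), $e_j\cdot[w]=0$ on the cross-sections of the rods. Also $L_F[w]=0$ on all faces. Substitution in (13) now gives
$$
Q_h(w+h\chi)=s^2\int_\Omega\rho|w|^2+\kappa_n\sum_a|\Gamma_a|^2+O(h),
$$
which proves the reverse inequality. $\square$

### 4.4 Proof of Theorem 1

Let $n\to\infty$ in (17). Then $\kappa_n\to b^2$, and (d) gives $\langle w\rangle=w_0+J^{\mathsf T}q+O(n^{-2}|q|)$. Each rod has mass one and each wedge has mass $1/n$. Therefore
$$
\int_\Omega\rho|w|^2=m_n|w_0|^2+\sum_a|w_0+q_ae_{j(a)}|^2+O(n^{-1})\big(|w_0|^2+|q|^2\big),
$$
where $m_n\ge n$ is the mass of color $0$. The maximizers in (17) thus have $q$ bounded and $w_0\to0$. It follows that (17) tends to (12).

The class $\mathcal W_b$ is closed, and Lemma 1 makes each of our pointwise limits locally uniform. Hence $Y_N\in\mathcal W_b$. Together with Proposition 1, this shows that
$$
\text{every law satisfying (9) lies in }\mathcal W_b. \tag{19}
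$$
A diagonal choice makes the periods tend to zero. Now (10) gives $\mathcal E_c\subset\mathcal W_{3c}$, and Section 3.1 gives the other inclusion. $\square$

## 5. Comparison between causality and local energy balance

### 5.1 One component of the wave vector

Agler's theorem [1] states that a holomorphic matrix function $\Phi$ on the bidisc with $\Phi+\Phi^*\ge0$ satisfies
$$
\Phi(\lambda)+\Phi(\lambda')^*=\sum_{i=1}^2(1-\lambda_i\bar\lambda_i')K_i(\lambda,\lambda')
$$
for some positive kernels $K_1,K_2$.

Suppose that $Y\in\mathcal P_c$ depends only on $s$ and $\xi_1$. It is then a function of $\ell_{\pm1}=s\pm c\xi_1$ on a product of two right half-planes. Under the substitution $\lambda=(\ell-1)/(\ell+1)$,
$$
1-\lambda\bar\lambda'=\frac{2(\ell+\bar\ell')}{(\ell+1)(\bar\ell'+1)} .
$$
Agler's theorem thus gives (9) with $b=c$, and (19) proves Theorem 2(i).

### 5.2 A sum-of-squares condition

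Call a real, reciprocal rational function $Y=\Pi/P$ *hyperbolic* if it has the following properties.

- $P$ is a scalar polynomial in $z$ of total degree $r$. It is even in $s$, and the coefficient of $s^r$ is one.
- $\Pi$ is a matrix polynomial of total degree less than $r$, and it is odd in $s$.
- For real $k$ and real $s$, $P$ is real and $\Pi$ is Hermitian.
- For real $k$ and $\operatorname{Re}s>0$, one has $P\ne0$ and $Y+Y^*\ge0$.

These are the admittances of lossless wave equations of higher order in which a differential operator may also act on the source. We refer to the Appendix for the proof of the next lemma.

**Lemma 4.** *A hyperbolic function belongs to $\mathcal P_c$ for some $c$.*

Expanding at $s=\infty$ gives $Y=\sum_{l\ge0}Y_{(l)}(k)s^{-l-1}$. The coefficients are polynomials in $k$, and they vanish for odd $l$.

**Proposition 3.** *If a hyperbolic function lies in $\mathcal E_c$ for some $c$, then there are matrix polynomials $H_0(k),H_1(k),\dots$ such that*
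$$
H_m(k)^*H_l(k)=(-1)^mY_{(m+l)}(k)\qquad\text{for all }k\in\mathbb R^3. \tag{20}
$$

*Proof.* Since $E$ is a positive kernel, $E(z,z')=H(z')^*H(z)$, where $H(z)$ maps $\mathbb C^3$ into a Hilbert space and is holomorphic on $T_c$. Put $U=PH$. At a common real $k$ the flux term in (4) vanishes. For $s,s'>0$ we therefore have
$$
U(s',ik)^*U(s,ik)=\frac{P(s',ik)\Pi(s,ik)+P(s,ik)\Pi(s',ik)}{s+s'} .
$$
By parity, the numerator vanishes at $s'=-s$. The right side is thus a polynomial of degree less than $r$ in each of $s$ and $s'$. Applying $\partial_s^r\partial_{s'}^r$ and setting $s'=s$ gives $\partial_s^rU=0$ for $s>0$ and real $k$. By analyticity, this holds throughout $T_c$.

For each complex $k$, the section of $T_c$ is a half-plane. Hence $U=\sum_{m<r}s^mU_m(k)$ with entire coefficients. By (6),
$$
\|U(z)\|^2\le\frac{|P(z)|\,\|\Pi(z)\|}{\operatorname{Re}s-c|\operatorname{Im}k|}.
$$
Lagrange interpolation at $s=c|k|+1,\dots,c|k|+r$ shows that the $U_m$ grow at most polynomially on $\mathbb C^3$. By Liouville's theorem they are polynomials. In particular, their ranges lie in one finite-dimensional subspace.

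Since $P$ is monic in $s$, we obtain $H=U/P=\sum_lH_l(k)s^{-l-1}$ with matrix polynomials $H_l$. For even $p$,
$$
\frac{s^{-p-1}+s'^{-p-1}}{s+s'}=\sum_{m+l=p}(-1)^ms'^{-m-1}s^{-l-1}.
$$
Comparing coefficients in (4) at a common real $k$ gives (20). $\square$

**Remark 2.** Passivity says only that the block matrix on the right of (20) is non-negative for each real $k$. A local energy balance requires it to have a *polynomial* factorization. This requirement does not involve $c$, so faster constituents cannot remove it.

### 5.3 Second-order systems

We now prove Theorem 2(ii). The function $Y=s(s^2+\Lambda)^{-1}$ is hyperbolic, with $P=\det(s^2+\Lambda)$, so Lemma 4 applies. Since $Y_{(2)}=-\Lambda$, Theorem 1 and Proposition 3 show that attainability implies $\Lambda=H_1^*H_1$.

Conversely, let $\Lambda=D^*D$. Then $D$ grows at most linearly, so $D=D_0+\sum_jk_jD_j$. In (8), take
$$
A_j=\begin{pmatrix}0&D_j^*\\D_j&0\end{pmatrix},\qquad B=i\begin{pmatrix}0&D_0^*\\D_0&0\end{pmatrix},\qquad J=\begin{pmatrix}I\\0\end{pmatrix}.
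$$
Eliminating the second block gives $J^*\Psi=s(s^2+\Lambda)^{-1}$. Thus $Y\in\mathcal E_c$ for some $c$, and Theorem 1 applies. $\square$

## 6. Examples

The examples below prove Theorem 2(iii). Rescaling $k$ places them in $\mathcal P_c$ for any prescribed $c$.

### 6.1 Strongly elliptic solids

Consider a homogeneous solid of unit density whose energy $W(\nabla u)$ is a real quadratic form in the full displacement gradient, as in incremental elasticity. Its acoustic tensor is the symmetric matrix defined by $v\cdot\Lambda(k)v=W(v\otimes k)$. If $W$ satisfies the Legendre–Hadamard condition $\Lambda\ge0$, the law $s(s^2+\Lambda)^{-1}$ is causal and passive.

Separating real and imaginary parts shows that $\Lambda=D^*D$ exactly when $W(v\otimes k)$ is a sum of squares of real bilinear forms. The quadratic forms that vanish on rank-one matrices are the linear combinations of $2\times2$ minors. The condition therefore says that $W$ is a convex form plus such a combination, which is polyconvexity for quadratic forms. We have proved the following statement.

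**Corollary.** *A homogeneous solid satisfying the Legendre–Hadamard condition is attainable at some finite speed if and only if its energy is polyconvex.*

Terpstra [19] showed that the two conditions differ; see also [9]. An explicit example is Choi's form [3],
$$
W(G)=\sum_iG_{ii}^2-2(G_{11}G_{22}+G_{22}G_{33}+G_{33}G_{11})+2(G_{12}^2+G_{23}^2+G_{31}^2).
$$
Here $W(v\otimes k)$ is non-negative but is not a sum of squares. The cone of sums of squares is closed. Hence, for small $\eta>0$, a whole neighborhood of $W+\eta|G|^2$ consists of strongly elliptic solids that are not attainable.

Let $\Lambda$ be the acoustic tensor of Choi's form, and put $\Theta=\operatorname{diag}(1,1,i)$. The matrix $\Theta^*\Lambda(k_1,k_2,1)\Theta$ satisfies the hypotheses of Theorem 2(ii). A factorization of it would have an affine factor, and restoring $k_3$ by homogeneity would factor $\Lambda$. This gives an unattainable law that depends only on $s,k_1,k_2$.

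### 6.2 A scalar law with two branches

Put $m=(k_1k_2,\,k_2k_3,\,k_3k_1)$ and
$$
\mu=1+|k|^2,\qquad \beta=\tfrac12\Big(\sum_{i=1}^3(1+m_i)^2-1\Big).
$$
Since $m_1m_2m_3$ is a square, at least one $m_i$ is non-negative, and so $\beta\ge0$. Also $\beta=1+\sum m_i+\frac12|m|^2\le\mu^2$. Consider
$$
Y=\frac{s\,(s^2+\mu)}{(s^2+\mu)^2-\beta}\,I=\frac s2\sum_\pm\frac{I}{s^2+\mu\pm\sqrt\beta}\,. \tag{21}
$$
This function is hyperbolic. It describes a fourth-order wave equation with an acoustic and an optical branch, $\omega^2=\mu\mp\sqrt\beta$.

Here $Y_{(0)}=I$, $Y_{(2)}=-\mu I$ and $Y_{(4)}=(\mu^2+\beta)I$. If $Y$ were attainable, (20) would give
$$
(H_2+\mu H_0)^*(H_2+\mu H_0)=\beta I .
$$
Then $\beta$ would be a sum of squares of real polynomials of degree at most two. Since $\beta=1$ on the coordinate axes, each of these polynomials would be constant on the axes, and hence affine in $m$. The values of $m$ fill an open set, so the identity would hold for all $m\in\mathbb R^3$. But at $m=(-1,-1,-1)$ the expression for $\beta$ equals $-\frac12$. Thus (21) is not attainable at any finite speed.

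## 7. Summary and conclusions

We have characterized the effective admittances that can be approached by three-dimensional elastic composites with bounded wave speed. The criterion is the existence of a local energy balance with a finite speed of energy transport. When spatial dispersion acts in one direction only, this follows from passivity and finite signal speed. In two or three directions it imposes further algebraic conditions, which for a homogeneous solid amount to polyconvexity.

Outside the one-directional case, the least wave speed needed for a given law is determined here only to within a factor of three, and we do not claim that this factor is optimal. The construction uses anisotropic joints and arbitrarily large contrast in density. Restricting the constituents further can only shrink the attainable class, so the obstructions of Sections 5 and 6 persist.

## 8. Appendix

**Proof of Lemma 1.** Denote the sequence by $Y_m$. For each $f$, the functions $f^*Y_mf$ have non-negative real part and are bounded at one point of the connected set $T_c$. They are therefore locally bounded. By polarization, so are the $Y_m$. Each of the two sets in the lemma is a set of uniqueness for holomorphic functions on $T_c$. Montel's theorem completes the proof. $\square$

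**Proof of Lemma 2.** Shrink each cube about its center, leaving gaps of width $\delta$. For a face $F$ with normal $\nu$, choose a positive definite elasticity tensor $C_F$ with
$$
C_F(v\odot\nu):(v\odot\nu)=M_Fv\cdot v .
$$
This is possible because $v\mapsto v\odot\nu$ is injective. Give the slab between the two facing sides the stiffness $\delta C_F$. The rest of the gaps has volume $O(\delta^2)$, and there we use $\delta$ times the identity. Let $\rho=1$ throughout the gaps. For small $\delta$, this medium satisfies (1) with speed $b$.

Fix $s>0$ and a real $k$. Take a field that is Lipschitz on each cube, transfer it to the shrunken cubes, and interpolate linearly across the gaps, one coordinate at a time. In the slabs the strain is $(h\delta)^{-1}[u]\odot\nu+O(1)$. In the rest of the gaps it is $O(\delta^{-1})$. The energy therefore tends to $Q_h(u)$, and the mean tends to $\langle u\rangle$. Such fields are dense, so the lower limit of the suprema in (3) is at least the supremum for $Q_h$.

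Conversely, the maximizers $u_\delta$ have bounded energy and are bounded in $L^2$. By Korn's inequality, a subsequence converges weakly in $H^1$ on each rescaled cube to a field $u$, with strong convergence of traces. The gaps contribute $O(\delta^{1/2})$ to the mean.

Let $e_\delta$ be the integral of the strain across a slab. By Jensen's inequality, the elastic energy of the slab is at least $\int C_Fe_\delta:\bar e_\delta$. Moreover, $e_\delta$ differs from $h^{-1}[u_\delta]\odot\nu$ by a tangential differential operator applied to the integral of $u_\delta$ across the slab. That integral is $O(\delta^{1/2})$ in $L^2$. Hence $e_\delta$ converges weakly to $h^{-1}[u]\odot\nu$, and the lower limit of the energies is at least $Q_h(u)$. The suprema thus converge, and Lemma 1 applies. $\square$

**Proof of Lemma 3.** Links are unchanged by a common translation, so we may take $w_0=0$. Begin with $N$ colors, each linked to color $0$ by $\tau=e_2$ and $\tau=e_3$. Their vectors are $q_ae_1$, with $q$ arbitrary.

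Each further color is attached to earlier ones by three links with independent directions $\tau_1,\tau_2,\tau_3$. This determines its vector as a linear function of $q$ and places no restriction on $q$. Let $l,l_i$ denote real linear forms in $q$. The following steps are available.

1. From $l\,v$, with $v\ne0$, we obtain $l\,v'$ for any $v'$ not parallel to $v$. Link the new color to the given one by a direction $\tau_1\perp v'-v$ with $\tau_1\cdot v'\ne0$. Link it to color $0$ by two independent directions perpendicular to $v'$. Two such steps reach every nonzero $v'$.
2. From $l_1e_1$, $l_2e_2$ and $l_3e_3$ we obtain their sum, using $\tau_i=e_i$.
3. From $l_1e_1+l_2e_2$ we obtain $(l_1+l_2)e_1$. Link to the given color by $e_1+e_2$, and to color $0$ by $e_2$ and $e_3$.

These steps generate every real linear map. Three independent links to a single color copy its vector, so the required colors can be made distinct. $\square$

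**Proof of Lemma 4.** Let $P_r$ be the principal part of $P$, and let $\mathcal C$ be the component of $\{P_r\ne0\}\subset\mathbb R^4$ that contains $(1,0)$. Gårding's theorem [10, Theorem 12.4.4] states that if $P(s,ik)\ne0$ for $\operatorname{Re}s>0$ and real $k$, then $P(z)\ne0$ whenever $\operatorname{Re}z\in\mathcal C$. Choose $c$ so large that $T_c\cap\mathbb R^4\subset\mathcal C$. Then $Y$ is holomorphic on $T_c$.

Write a point of $T_c$ as $z_0+y$, where $y\in T_c\cap\mathbb R^4$ and $z_0=(s_0,ik_0)$ with $\operatorname{Re}s_0>0$ and $k_0$ real. The function $\zeta\mapsto f^*Y(z_0+\zeta y)f$ is holomorphic on the closed right half-plane. It vanishes at infinity, because $P_r(y)\ne0$ and $\deg\Pi<r$. For imaginary $\zeta$ the wave vector is real, so the real part of the function is non-negative there. The minimum principle gives the same conclusion at $\zeta=1$. $\square$
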